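\documentclass[twocolumn,amsmath,amssymb,aps,prd]{revtex4}

\usepackage{bm}

\begin{document}

\title{Constrained cells and exact quantum degeneracy in black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The area quantum $8\pi l_P^{2}$, which follows when a Kerr-Newman
black hole is treated as a system of plane rotators, is commonly held
to conflict with state counting, since $e^{2\pi m}$ is not an
integer. It is shown here that the conflict disappears if the $m$
cells of the horizon obey local constraints that do not commute. An
explicit chain of cells with $536$ states each is constructed. Its
degeneracy is found exactly and equals
$Ce^{2\pi m}+O(e^{2\pi m/5})$, with $C=1.00102\ldots$. Boltzmann's
formula then gives the Bekenstein-Hawking entropy up to a constant
and an exponentially small remainder, also in the presence of spin
and charge. Moreover, it is proved that no chain with fewer states
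per cell, and no chain with commuting constraints, can give even the
leading term. The constraints are postulated and are not derived from
gravity.
\end{abstract}

\maketitle

\section{Introduction}

A count of black hole states has to reproduce the Bekenstein-Hawking
value
\begin{equation}
\label{in1} S_{\rm BH}=\frac{A}{4l_P^{2}}
\end{equation}
as the logarithm of an integer. This is a sharp demand when the area
has a uniform spectrum. We consider it in Ropotenko's description of
the Kerr-Newman black hole \cite{ro,ro1,ro2}, which rests on the
following points (from now on $G=c=\hbar=1$):
\begin{itemize}
\item Each of the three terms in the first law of black-hole
mechanics belongs to a plane rotator.
\item The first rotator has the angular momentum $A/8\pi$. Hence
\begin{equation}
\label{in2} A=8\pi m,\quad S_{\rm BH}=2\pi m,\quad m=0,1,2,\ldots
\end{equation}
\item The rotators are non-degenerate, and the horizon is a phase
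space consisting of $m$ cells.
\end{itemize}
The spacing $\Delta A=8\pi$ goes back to Bekenstein \cite{bek}. It
has also been obtained from reduced phase space quantization
\cite{bdk,gm} and from quasinormal modes \cite{mag}. However,
independent cells with $k$ states each have the degeneracy $k^{m}$
and require $\Delta A=4\ln k$ \cite{bm}. The operator construction of
Bekenstein and Gour \cite{bg} leads to the same law, and it remains
the point of reference in recent work \cite{rec}. For
$\Delta A=8\pi$ one would need $k=e^{2\pi}=535.49\ldots$.

Those who keep the value $8\pi$ have responded in two ways. One is to
regard $e^{2\pi m}$ as an approximation \cite{mag}, which leaves open
what is being counted. The other is to question Boltzmann's formula
\cite{med}. In \cite{ro} the degeneracy is taken to be $W=m$, the
entropy is redefined as $S=2\pi W$, and it is concluded that a black
hole has no constituents. One can of course round $e^{2\pi m}$ to an
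integer, but that is a separate prescription for every $m$. The real
question is this: can a fixed finite set of cell states, subject to
fixed local rules, have the degeneracy required by (\ref{in2})?

We show that it can. We shall call a row of identical cells with such
rules \emph{a constrained chain}. Our results are the following.
\begin{itemize}
\item There is a constrained chain with $536$ states per cell, and
with constraints on two and three adjacent cells, whose degeneracies
$W_m$ are given exactly by
\begin{equation}
\label{in3} \sum_{m\geq0}W_mq^{m}=
\frac{q}{\eta(\tau)^{24}-512\,\eta(2\tau)^{24}},
\end{equation}
where $q=e^{2\pi i\tau}$ and $\eta$ is the Dedekind function. They
satisfy
\begin{equation}
\label{in4} W_m=Ce^{2\pi m}+O(e^{2\pi m/5}),
\end{equation}
with $C=1.00102\ldots$. Therefore
\begin{equation}
\label{in5} \ln W_m=\frac{A}{4}+\ln C+O(e^{-A/5}).
\end{equation}
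\item No chain with fewer than $536$ states per cell, and no chain
with commuting constraints of any finite range, has
$\ln W_m=2\pi m+o(m)$. The second statement is a form of the
objection to constituents in \cite{ro} that survives all subleading
corrections.
\item With $572$ states per cell, nearest-neighbor constraints are
enough for (\ref{in4}), with a different $C$.
\item The rotators of spin and charge can be realized by
nearest-neighbor constraints as well. They come out non-degenerate,
so that (\ref{in5}) holds at every Kerr-Newman level of large area.
\end{itemize}

Several ingredients are known. Zero-energy states of generic chains
of projectors were counted in \cite{mov}, and chains built from
relations of finite-dimensional Lie algebras appear in \cite{mol}.
That finitely many relations can produce infinite products in the
dimension series of an algebra was found by Shearer, Ufnarovskij and
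Anick \cite{alg}. The effect of adjoining free generators on the
growth rate is studied in \cite{pio}. Hardy and Ramanujan \cite{hr}
obtained Fourier coefficients growing as $e^{2\pi m}$ from a pole at
$\tau=i$. A general existence theorem for planar tilings \cite{hm} is
compared with our result in Sec.~III\,C. To our knowledge, the chains
below, their exact degeneracies and the obstruction for commuting
constraints are new.

Section II deals with the degeneracy. There we define constrained
chains, rule out the commuting ones, state our model and solve it,
and then add spin and charge. Section III contains two applications
and a discussion of what has not been shown.

\section{The exact degeneracy}
\subsection{The basic idea}

The area element of a Kerr-Newman horizon is
$(A/4\pi)\sin\theta\,d\theta\,d\phi$. The circles
$\cos\theta=1-2k/m$ therefore cut it into $m$ belts of area $8\pi$,
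ordered from pole to pole. We take these belts as the cells. In
\cite{ro} the cells are alternative positions of a single object.
Here each of them carries a Hilbert space $V=\mathbb{C}^{d}$.

A constrained chain is specified by $V$ and by finitely many
subspaces $R\subset V^{\otimes r}$ of forbidden states, where $r$ is
the range of the constraint. Neither $V$ nor the $R$'s depend on $m$.
A vector in $V^{\otimes m}$ is \emph{allowed} if it is annihilated by
the orthogonal projector onto each $R$, applied to any $r$
consecutive cells. The degeneracy $W_m$ is the dimension of the space
of allowed vectors. Since $W_m\leq d^{m}$ and $e^{2\pi}>535$, the
entropy (\ref{in2}) requires $d\geq536$.

The allowed space is the orthogonal complement of the sum of all
spaces $V^{\otimes k}\otimes R\otimes V^{\otimes(m-r-k)}$. This sum
is the degree $m$ part of the two-sided ideal $(R)$ generated by the
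forbidden states in the tensor algebra $T(V)$. Hence
\begin{equation}
\label{id1} W_m=\dim\mathcal{B}_m,\qquad \mathcal{B}=T(V)/(R).
\end{equation}
In other words, the cell states are generators of a graded algebra
and the constraints are its relations. For any graded space
$\mathcal{X}$ we write
$Z_{\mathcal X}(q)=\sum_m q^{m}\dim\mathcal{X}_m$. We also put
$\varphi(q)=\prod_{k\geq1}(1-q^{k})$.

\subsection{The trouble with commuting constraints}

The simplest constraints forbid certain configurations of neighboring
cells. Their projectors are diagonal in a product basis and so
commute. We now prove that \emph{if all the projectors commute, then
$\ln W_m=2\pi m+o(m)$ is impossible}. We also prove this when the
cells carry integer spin and charge conserved by the constraints, and
$W_m$ counts only the states with $J_z=Q=0$, or only the neutral
states of spin zero.

Let $r\geq2$ bound the range, and consider $N\geq2$ blocks of $r-1$
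cells each. Every constraint acts within two adjacent blocks. Let
$\Pi_k$ be the product of the factors $1-P$ over all constraint
projectors $P$ acting within the blocks $k$ and $k+1$. Since the
projectors commute, $\Pi=\Pi_1\cdots\Pi_{N-1}$ is the projector onto
the allowed space. Write $\Pi_k=\sum_\mu A_\mu\otimes B_\mu$ as a
finite sum of products of one-block operators, and let
$g=y^{J_z}z^{Q}$ on a block, with $Q$ in units of the elementary
charge. Then
\begin{equation}
\label{tr1} {\rm Tr}\,(\Pi\,g^{\otimes N})=u^{T}T^{N-2}v,
\end{equation}
where $u_\mu={\rm tr}(A_\mu g)$, $v_\nu={\rm tr}(B_\nu g)$ and
$T_{\mu\nu}={\rm tr}(B_\mu A_\nu g)$. It follows that
\begin{equation}
\label{tr2} F(x,y,z)=\sum_{N\geq2}x^{N}\,{\rm Tr}\,(\Pi\,g^{\otimes N})
\end{equation}
is a rational function.

The total degeneracy is generated by $F(x,1,1)$. For the sector
$J_z=Q=0$, let the integer $K\geq1$ bound $|J_z|$ and $|Q|$ on a
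block. Then $F((xyz)^{K},y,z)$ is a rational power series in $x,y,z$.
Its diagonal, which keeps the terms with equal powers of the three
variables, is $\sum_N W_{(r-1)N}\,s^{KN}$, where $s=xyz$. For spin
zero one first multiplies by $1-y$. The diagonal of a rational power
series satisfies a linear differential equation with polynomial
coefficients \cite{lip}, and so does a rational function.

In all three cases we thus have a series with integer coefficients
that obeys such an equation. The polynomials in the equation can be
chosen to have rational coefficients, because these coefficients
solve a linear system over $\mathbb{Q}$. Every singularity of the
series is a root of the leading polynomial. A finite, nonzero radius
of convergence is the modulus of a singularity and is therefore an
algebraic number. But $\ln W_m=2\pi m+o(m)$ would make this radius a
negative rational power of $e^{\pi}$, and $e^{\pi}=(-1)^{-i}$ is
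transcendental by Gelfond's theorem \cite{bak}. This contradiction
proves the claim.

Note that only the leading term of the entropy was used. The
obstruction cannot be removed by declaring $e^{2\pi m}$ approximate,
by logarithmic corrections, or by enlarging $d$. The hypothesis that
can be dropped is commutativity.

\subsection{An assumption}

We assume that $V=\mathbb{C}^{24}\oplus\mathbb{C}^{512}$. The first
$24$ states $x_a$ form the adjoint representation of $SU(5)$ and will
be called \emph{currents}. The other $512$ states $w$ are singlets
and will be called \emph{flavors}. Let $f_{abc}$ be the real, totally
antisymmetric structure constants, with
$f_{abc}f_{abc'}=5\delta_{cc'}$. Repeated indices are summed. The
components of an allowed vector $\psi$ are required to satisfy
\begin{eqnarray}
\psi_{\ldots ab\ldots}-\psi_{\ldots ba\ldots}&=&
\tfrac{2}{5}f_{abc}f_{a'b'c}\,\psi_{\ldots a'b'\ldots},
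\label{as1}\\
f_{abc}\,\psi_{\ldots abw\ldots}&=&f_{abc}\,\psi_{\ldots wab\ldots},
\label{as2}
\end{eqnarray}
at every position in the chain. The dots stand for arbitrary states
of the other cells, the same on both sides. By (\ref{as1}), the
antisymmetric part of a pair of adjacent currents lies in the adjoint
representation. By (\ref{as2}), such an adjoint pair has equal
amplitudes on the two sides of a flavor. There is no continuous
parameter.

The corresponding relations in (\ref{id1}) are
\begin{equation}
\label{as3} R_2=\ker\left(\Lambda^{2}\mathfrak{g}
\stackrel{[\,,\,]}{\longrightarrow}\mathfrak{g}\right),\qquad
[\,f_{abc}x_ax_b,\;w\,]=0,
\end{equation}
where $\mathfrak{g}=\mathfrak{sl}_5$. We solve them in two steps.

\subsection{Counting states: the currents}

Let $\mathfrak{g}=\mathfrak{sl}_p$ with $p\geq3$, and let
$\mathfrak{n}=\mathfrak{g}\otimes t\,\mathbb{C}[t]$ be graded by the
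power of $t$. Then \emph{the algebra $T(\mathfrak{g})/(R_2)$ is the
enveloping algebra $\mathcal{U}$ of $\mathfrak{n}$}. This is a
consequence of the homology computation of Garland and Lepowsky
\cite{gl}, but a direct proof is short.

Let $\mathfrak{l}$ be the Lie algebra generated by $\mathfrak{g}$ in
degree one with the relations $R_2$. Its enveloping algebra is
$T(\mathfrak{g})/(R_2)$. The map $x\mapsto xt$ extends to a
surjection $\rho:\mathfrak{l}\to\mathfrak{n}$, which is bijective in
degrees one and two. The strictly upper triangular matrices
$\mathfrak{u}\subset\mathfrak{g}$ act on both Lie algebras by
derivations, and $\rho$ extends by the identity on $\mathfrak{u}$.

The semidirect sum $\mathfrak{u}\ltimes\mathfrak{n}$ is the positive
nilpotent part of affine $\mathfrak{sl}_p$. It is generated by
$e_i=E_{i,i+1}$ and $e_0=E_{p1}t$, where $E_{ik}$ are matrix units.
Its defining relations are the Serre relations
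$({\rm ad}\,e_i)^{1-a_{ik}}e_k=0$, $i\neq k$ (Theorems 7.4 and 9.11
of \cite{kac}). For $p\geq3$ the off-diagonal Cartan integers
$a_{ik}$ are $0$ or $-1$, so each relation contains $e_0$ at most
twice. All of them therefore hold in
$\mathfrak{u}\ltimes\mathfrak{l}$. This gives a homomorphism
$\sigma:\mathfrak{u}\ltimes\mathfrak{n}\to
\mathfrak{u}\ltimes\mathfrak{l}$ with $\rho\sigma=1$. The lowest root
vector $E_{p1}$ generates $\mathfrak{g}$ under $\mathfrak{u}$, so the
image of $\sigma$ contains $\mathfrak{l}_1$ and hence all of
$\mathfrak{l}$. Thus $\sigma$ is onto, and $\rho$ is an isomorphism.

The Poincar\'e-Birkhoff-Witt (PBW) theorem now gives
\begin{equation}
\label{cu1} Z_{\mathcal U}(q)=\varphi(q)^{-\dim\mathfrak{g}}.
\end{equation}
A chain of currents alone has as many states as $\dim\mathfrak{g}$
chiral bosons at level $m$. Its entropy grows only as $\sqrt{m}$.

\subsection{Counting states: the flavors}

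We need a general formula. Let $\mathcal{M}$ be a graded
$\mathcal{U}$-module generated by a space $Y$ in degree one, with the
defining relations $\mathcal{S}\subset\mathcal{U}\otimes Y$. Let
$\mathcal{B}$ be the algebra obtained by adjoining the generators $Y$
to $\mathcal{U}$ and imposing $\mathcal{S}$, with the action of
$x\in\mathfrak{n}$ read as the commutator $[x,\,\cdot\,]$. Then
\begin{equation}
\label{fl1} Z_{\mathcal B}(q)=
\frac{Z_{\mathcal U}(q)}{1-Z_{\mathcal M}(q)}.
\end{equation}

To see this, let $\mathcal{B}'$ be the enveloping algebra of the
semidirect sum of $\mathfrak{n}$ and the free Lie algebra on
$\mathcal{M}$. It is generated by $\mathcal{U}$ and $T(\mathcal{M})$
subject to $[x,\mu]=x\cdot\mu$ for $x\in\mathfrak{n}$,
$\mu\in\mathcal{M}$. By the PBW theorem it is
$T(\mathcal{M})\otimes\mathcal{U}$ as a graded space, so its series
is the right-hand side of (\ref{fl1}). The relations of $\mathcal{B}$
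hold in $\mathcal{B}'$, which gives a homomorphism
$\mathcal{B}\to\mathcal{B}'$. Conversely, commutators make
$\mathcal{B}$ a $\mathcal{U}$-module. The resulting module map
$\mathcal{U}\otimes Y\to\mathcal{B}$ vanishes on $\mathcal{S}$ and
descends to $\mathcal{M}$, which gives a homomorphism
$\mathcal{B}'\to\mathcal{B}$. Both maps fix $\mathfrak{n}_1$ and $Y$,
which generate both algebras. Hence they are mutually inverse.

In our model $Y=\mathbb{C}^{512}$, and in $\mathcal{U}$ we have
\begin{equation}
\label{fl2} f_{abc}(x_at)(x_bt)=\tfrac12f_{abc}[x_a,x_b]\,t^{2}
=\tfrac52\,x_ct^{2}.
\end{equation}
So the second relation in (\ref{as3}) says that $\mathfrak{g}t^{2}$
annihilates $Y$. Since $[\mathfrak{g},\mathfrak{g}]=\mathfrak{g}$,
the space $\mathfrak{g}t^{2}$ generates the subalgebra
$\mathfrak{g}\otimes t^{2}\mathbb{C}[t^{2}]$. Thus $\mathcal{M}$ is
induced from the trivial action of this subalgebra on $Y$. By the PBW
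theorem it has a basis of ordered monomials in the odd modes
$x_at^{2k-1}$ applied to $Y$, and
\begin{equation}
\label{fl3} Z_{\mathcal M}=512\,q\,
\frac{\varphi(q^{2})^{24}}{\varphi(q)^{24}}
=512\,q\prod_{k\geq1}(1+q^{k})^{24}.
\end{equation}
Equations (\ref{id1}), (\ref{cu1}) and (\ref{fl1}) give
\begin{equation}
\label{fl4} \sum_{m\geq0}W_mq^{m}=
\frac{1}{\varphi(q)^{24}-512\,q\,\varphi(q^{2})^{24}}.
\end{equation}
Since $\eta(\tau)^{24}=q\,\varphi(q)^{24}$, this is (\ref{in3}).

The denominator begins as $1-536q+252q^{2}+10816q^{3}$, so that
\begin{equation}
\label{fl5} W_1=536,\quad W_2=287044,\quad W_3=153709696.
\end{equation}
As a check, $\dim R_2=276-24=252$ and $W_2=536^{2}-252$.

\subsection{The origin of $2\pi$}

The growth of $W_m$ is governed by the zeros of
\begin{equation}
\label{or1} h(\tau)=D(\tau)-512\,D(2\tau),\qquad D=\eta^{24}.
\end{equation}
We claim that \emph{in the upper half-plane $h$ vanishes exactly on
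the $\Gamma_0(2)$ orbit of $\tau=i$, and these zeros are simple}.

We first recall why $h(i)=0$. Separating even and odd factors gives
$\varphi(s)\varphi(-s)\varphi(s^{4})=\varphi(s^{2})^{3}$. With
$s=e^{\pi i\tau}$ this becomes
\begin{equation}
\label{or2} D\left(\tfrac{\tau}{2}\right)
D\left(\tfrac{\tau+1}{2}\right)D(2\tau)=-D(\tau)^{3}.
\end{equation}
The rules $D(-1/\tau)=\tau^{12}D(\tau)$ and $D(\tau+1)=D(\tau)$,
applied at $\tau=2i$ and $\tau=i-1$, give
\begin{equation}
\label{or3} D\left(\tfrac{i}{2}\right)=2^{12}D(2i),\qquad
D\left(\tfrac{i+1}{2}\right)=-2^{6}D(i).
\end{equation}
Hence (\ref{or2}) at $\tau=i$ reads $2^{18}D(2i)^{2}=D(i)^{2}$. Both
values of $D$ are positive, so $D(i)=512\,D(2i)$. This is the reason
for the number of flavors.

Next, $h$ is a nonzero cusp form of weight $12$ for $\Gamma_0(2)$, a
subgroup of index $3$ in $SL_2(\mathbb{Z})$. By the valence formula
\cite{ran}, its zeros modulo this group, cusps included, have total
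order $3$. Each of the two cusps contributes at least one. The point
$i$ is not elliptic for $\Gamma_0(2)$, so it also contributes at
least one. This exhausts the zeros and proves the claim.

A matrix in $\Gamma_0(2)$ with bottom row $(k,l)$, where $k$ is even
and $l$ is odd, maps $i$ to a point with imaginary part
$1/(k^{2}+l^{2})$. The largest values are $1$, $1/5$ and $1/13$. So
in the disc $|q|\leq e^{-2\pi/7}$ the function (\ref{fl4}) has a
simple pole at $q_0=e^{-2\pi}$, two simple poles on the circle
$|q|=e^{-2\pi/5}$, and no other singularity. Cauchy's formula on the
boundary of this disc yields (\ref{in4}). The residue at $q_0$,
computed from (\ref{fl3}), gives
\begin{equation}
\label{or4} \frac{1}{C}=\varphi(q_0)^{24}
\Bigl(1+24\sum_{k\geq1}\frac{kq_0^{k}}{1+q_0^{k}}\Bigr).
\end{equation}
The two factors are $0.956051$ and $1.044903$ to six decimals, so
$C=1.00102\ldots$. The relative error in (\ref{in4}) is
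$O(e^{-8\pi m/5})=O(e^{-A/5})$, which proves (\ref{in5}).

The leading term is accurate from the first level. It equals $536.04$
for $m=1$ and $287044.06$ for $m=2$, to be compared with (\ref{fl5}).

\subsection{Nearest-neighbor constraints}

The three-cell constraint can be avoided. By (\ref{fl1}), it is
enough to find a module with the series (\ref{fl3}) whose relations
are linear in the currents.

Consider the level-one module of affine $\mathfrak{sl}_4$ whose top
space is $Y_0=\mathbb{C}^{4}$, with highest vector $y_0$. We identify
$\mathfrak{sl}_4\otimes t\,\mathbb{C}[t]$ with the creation modes. By
Corollary 10.4 of \cite{kac}, this module is the quotient of
$\mathcal{U}\otimes Y_0$ by the submodule generated by the singular
vector $(E_{14}t)\,y_0$. Over $\mathcal{U}$ its relations are
therefore the $\mathfrak{sl}_4$ multiplet
$\mathcal{S}_0\subset\mathfrak{sl}_4\otimes Y_0$ generated by
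$E_{14}\otimes y_0$. They are linear, as required.

In the Frenkel-Kac construction \cite{fk} this module consists of
three bosons with momenta in a spinor class of the lattice
$A_3=D_3$. That class is one half of $(\mathbb{Z}+\frac12)^{3}$, the
other half being its negative. By Jacobi's triple product, the series
of the module, counted from the top space, is
\begin{equation}
\label{nn1} \frac{\bigl(\sum_{k\in\mathbb{Z}}q^{k(k+1)/2}\bigr)^{3}}
{2\,\varphi(q)^{3}}=4\prod_{k\geq1}(1+q^{k})^{6}.
\end{equation}

Now take $\mathfrak{g}$ to be the sum of four copies of
$\mathfrak{sl}_4$. The relations $R_2$ consist of those of each copy
and of the commutators between different copies. Hence the result of
subsection D still holds, with $\dim\mathfrak{g}=60$. Let
$\mathcal{M}$ be two copies of the tensor product of the four
level-one modules, with the top space $Y$ placed in degree one. Then
$\dim Y=2\cdot4^{4}=512$, and by (\ref{nn1}) the series
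$Z_{\mathcal M}$ is again (\ref{fl3}). The relations
$\mathcal{S}\subset\mathfrak{g}\otimes Y$ are the relations
$\mathcal{S}_0$ of the individual factors.

This defines a chain with $V=\mathfrak{g}\oplus Y$ and $d=572$. Its
forbidden states are $R_2$ and the vectors
$\sum_i(x_i\otimes y_i-y_i\otimes x_i)$ with
$\sum_ix_i\otimes y_i\in\mathcal{S}$. All of them involve two cells.
By (\ref{fl1}) its series is (\ref{fl4}) multiplied by
$\varphi(q)^{-36}$. This factor has neither zeros nor poles for
$|q|<1$. So (\ref{in4}) and (\ref{in5}) hold with $C$ replaced by
$C\varphi(q_0)^{-36}\approx1.07$.

\subsection{Rotational terms: spin and charge}

Put $J=j$ and $Q=en$, with integers $j\geq0$ and $n$, and let
$\alpha=e^{2}$ be the fine structure constant. The mass formula of
Christodoulou and Ruffini \cite{cr} and the first law become
\begin{eqnarray}
M^{2}&=&\frac{(m+\alpha n^{2}/2)^{2}+j^{2}}{2m},\label{rt1}\\
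dM&=&\kappa\,dm+\Omega\,dj+e\Phi\,dn,\label{rt2}
\end{eqnarray}
where $\kappa$, $\Omega$ and $\Phi$ are the surface gravity, angular
velocity and electric potential. Thus the third rotator, left
unspecified in \cite{ro}, has the usual action $n$ and frequency
$e\Phi$ (cf.\ \cite{bdk}). Kerr-Newman horizons correspond to
\begin{equation}
\label{rt3} j^{2}+\tfrac14\alpha^{2}n^{4}\leq m^{2}.
\end{equation}
The entropy has to be $2\pi m$ throughout this region. To achieve
this we enlarge each cell to
$V\otimes\mathbb{C}^{4}\otimes\mathbb{C}^{3}$ and constrain the three
factors separately.

The factor $\mathbb{C}^{4}$ is spanned by a scalar $\xi_0$ and a
vector $\bm{\xi}$ of the rotation group. On adjacent cells we forbid
the antisymmetric states and the state
$\xi_0\otimes\xi_0+\sum_i\xi_i\otimes\xi_i$. The algebra (\ref{id1})
is then $\mathbb{C}[\xi_0,\bm{\xi}]/(\xi_0^{2}+\bm{\xi}^{2})$. Every
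polynomial in $\bm{\xi}$ is uniquely a sum of powers of
$\bm{\xi}^{2}$ multiplied by harmonic polynomials. So the degree $m$
part is the direct sum of the spaces $\xi_0^{m-j}H_j$, where $H_j$
denotes the harmonic polynomials of degree $j$. Each spin
$j=0,1,\ldots,m$ occurs exactly once, as in a shell of the hydrogen
atom.

The factor $\mathbb{C}^{3}$ is spanned by states $\zeta_0,\zeta_\pm$
of charges $0,\pm e$. We forbid the antisymmetric states and
$\zeta_+\otimes\zeta_-+\zeta_-\otimes\zeta_+-2\zeta_0\otimes\zeta_0$.
The algebra is
$\mathbb{C}[\zeta_0,\zeta_\pm]/(\zeta_+\zeta_--\zeta_0^{2})$. Its
degree $m$ part has the basis $\zeta_0^{m-|n|}\zeta_\pm^{|n|}$, so
each charge with $|n|\leq m$ occurs exactly once.

The allowed space of the enlarged chain is the tensor product of the
three allowed spaces. Consequently
\begin{equation}
\label{rt4} W(m,j,j_z,n)=W_m
\end{equation}
for $|j_z|\leq j\leq m$ and $|n|\leq m$. If $m\geq2/\alpha$, then
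(\ref{rt3}) implies $n^{2}\leq2m/\alpha\leq m^{2}$. So \emph{every
Kerr-Newman level with $m\geq2/\alpha$ occurs and has the entropy}
(\ref{in5}). For $n=0$ the constraints yield precisely the Kerr range
$J\leq A/8\pi$. For $n\neq0$ they also admit sectors that violate
(\ref{rt3}), and these have to be discarded by hand.

\section{Some applications}

\subsection{The Hawking factor}

Let the black hole be weakly coupled to a mode of radiation. Consider
the emission of one quantum of energy $\omega$ into the empty mode,
which lowers $m,j,n$ to $m',j',n'$, together with the reverse
absorption. By the golden rule, each rate averaged over the initial
level is the same sum of squared matrix elements divided by the
degeneracy of that level. Equations (\ref{in4}) and (\ref{rt4}) then
give
\begin{equation}
\label{ap1} \frac{\Gamma_{\rm em}}{\Gamma_{\rm abs}}=
\frac{W_{m'}}{W_m}=e^{-2\pi(m-m')}\bigl[1+O(e^{-8\pi m'/5})\bigr].
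\end{equation}
To first order in the changes, (\ref{rt2}) turns the exponent into
\begin{equation}
\label{ap2} -\frac{2\pi}{\kappa}
\bigl[\omega-\Omega(j-j')-e\Phi(n-n')\bigr].
\end{equation}
This is the Boltzmann factor at the Hawking temperature
$\kappa/2\pi$. With the degeneracy $W=m$ of \cite{ro}, the same
standard argument gives the ratio $m'/m$, which tends to one for a
large black hole. Redefining the entropy does not affect this ratio.
So the two counts differ physically, and only (\ref{in4}) agrees with
Hawking radiation.

\subsection{Other area quanta}

The construction is not tied to $8\pi$. Take
$\mathfrak{g}=\mathfrak{sl}_3$ and $16$ flavors that commute with
$\mathfrak{g}t^{4}$. The argument of Sec.~II\,E gives
\begin{equation}
\label{ap3} Z_{\mathcal M}=16\,q\,
\frac{\varphi(q^{4})^{8}}{\varphi(q)^{8}}
=16\,\frac{\eta(4\tau)^{8}}{\eta(\tau)^{8}}.
\end{equation}
Since $\eta(i/2)=\sqrt2\,\eta(2i)$, this equals one at $q=e^{-\pi}$.
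All coefficients of positive degree are positive, so
$|Z_{\mathcal M}|<1$ elsewhere in $|q|\leq e^{-\pi}$, and the pole of
(\ref{fl1}) is simple. Hence $\ln W_m=\pi m+{\rm const}+o(1)$, which
corresponds to $\Delta A=4\pi$. The number of states per cell is
$24$. It is again the smallest possible, because
$e^{\pi}=23.14\ldots$.

Further values follow by two elementary operations. Merging $k$ cells
into one multiplies the entropy per cell by $k$. Inserting $l-1$
spacer cells after each cell, with their states fixed by a cyclic
nearest-neighbor rule, divides it by $l$. Thus every positive
rational multiple of $\pi$ is the area quantum of some constrained
chain. By the proof in Sec.~II\,B, none of them is the area quantum
of a chain with commuting constraints.

\subsection{The scope of the result}

The counting statements above are exact, but their use for black
holes rests on assumptions. We have taken the spectrum (\ref{in2})
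from earlier work, and we have chosen the constraints so as to
reproduce it. We do not claim that $SU(5)$ or the number $512$
follows from gravity. The model also omits the logarithmic
corrections due to massless fields \cite{sen}. What it establishes is
that the quantum $8\pi l_P^{2}$, finite constituents with local
rules, and $S=\ln W$ are mutually consistent. Hence neither the
condition $\Delta A=4\ln k$ nor the absence of constituents can be
inferred from the integrality of $W$.

The obstruction of Sec.~II\,B is specific to chains. Hochman and
Meyerovitch \cite{hm} proved that the entropies of planar tilings
with finitely many local rules are exactly the nonnegative numbers
that can be computably approximated from above, and $2\pi$ is one of
them. Their theorem does not by itself give the number of states per
cell or the degeneracy at finite area. The bound $d\geq536$, on the
other hand, holds for any arrangement of the cells, so no such tiling
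uses fewer states than (\ref{as1}) and (\ref{as2}). We do not know
whether $536$ states suffice for a chain with nearest-neighbor
constraints only.

\end{document}
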